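\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\KK}{{\mathbb K}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\A}{{\mathfrak a}}
\newcommand{\G}{{\mathfrak g}}
\newcommand{\N}{{\mathfrak n}}
\newcommand{\SG}{{\mathfrak S}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title[Identities of the Goldman--Turaev Lie bialgebra]
{On the universal identities of \\ the Goldman--Turaev Lie bialgebra}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The free homotopy classes of loops on an oriented surface span a Lie
bialgebra, due to Goldman and Turaev. Chas found that it satisfies one
more identity, called involutivity. We prove that there are no others:
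if the fundamental group is nonabelian, then in characteristic zero every
universal identity between the bracket and the cobracket follows from
the axioms of involutive Lie bialgebras. We prove the same for the
necklace Lie bialgebra on two generators. As a consequence, the
Merkulov--Willwacher morphism from the prop of involutive Lie bialgebras
to the prop of ribbon graphs is injective. The proofs rest on Enriquez's
description of universal operations by multilinear parts of free Lie
algebras.
\end{abstract}

\maketitle

\section{Main results}

\subsection{Results on loops on surfaces}

We work over a field $\KK$ of characteristic zero. Let $\Sigma$ be a
connected oriented surface. Let $\G(\Sigma)$ be the vector space spanned
by the free homotopy classes of oriented closed curves in $\Sigma$, the
contractible class being set equal to zero.

At a transverse double point $c$, we call the two branches {\em first}
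and {\em second} in such a way that their tangent vectors form a positive
basis. To {\em smooth} $c$ is to join the incoming half of each branch to
the outgoing half of the other. For curves $\gamma,\gamma'$ in general
position, set
\begin{equation} \label{def:GT}
[\gamma,\gamma'] = \sum_{c\in\gamma\cap\gamma'} \pm\, \gamma\cdot_c\gamma',
\qquad
\delta(\gamma) = \sum_{c} \big(\gamma^1_c\otimes\gamma^2_c
- \gamma^2_c\otimes\gamma^1_c\big).
\end{equation}
In the first sum, $\gamma\cdot_c\gamma'$ is obtained by smoothing $c$, and
the sign is $+$ if the first branch belongs to $\gamma$. In the second
sum, $c$ runs over the double points of $\gamma$, and $\gamma^1_c$
(resp., $\gamma_c^2$) is the component of the smoothed curve which leaves
$c$ along the first (resp., second) branch. Goldman \cite{Go} and Turaev
\cite{Tu} showed that these formulas make $\G(\Sigma)$ into a Lie
bialgebra.

The axioms of Lie bialgebras do not account for all the relations between
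these two operations. Chas \cite{Ch} proved that $\G(\Sigma)$ is
{\em involutive}, which means that $[,]\circ\delta = 0$, and this identity
then became part of the algebraic structure of string topology \cite{CS}.
It holds because each pair of double points which contributes can be
smoothed in two orders, with opposite signs. In a longer composition of
brackets and cobrackets, a set of double points can be smoothed in many
orders. It is natural to ask whether this produces further identities.
To our knowledge, this question has remained open.

To state it precisely, let $n,m\geq 1$. Consider the formal linear
combinations of operations with $n$ inputs and $m$ outputs which are built
from a bracket and a cobracket by composition, tensor product and
permutation of the factors. Let $\cE_{n,m}$ be the quotient of this space
by the consequences of the axioms of involutive Lie bialgebras. The spaces
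$\cE_{n,m}$ form the prop of involutive Lie bialgebras (see \cite{CMW}).
Each involutive Lie bialgebra $\A$ gives a linear map
$\cE_{n,m}\to\Hom(\A^{\otimes n},\A^{\otimes m})$. Its kernel consists of
the identities of $\A$ which do not follow from the axioms.

\begin{thm} \label{thm:GT}
Assume that $\pi_1(\Sigma)$ is nonabelian. Then the map
$$
\cE_{n,m}\to\Hom\big(\G(\Sigma)^{\otimes n},\G(\Sigma)^{\otimes m}\big)
$$
is injective for all $n,m\geq 1$.
\end{thm}

So a single surface, for instance a pair of pants, already satisfies no
further identity. The hypothesis cannot be weakened: if $\pi_1(\Sigma)$ is
abelian, every class is a power of a simple curve, and the cobracket
vanishes.

\subsection{Necklaces and ribbon graphs}

Let $V$ be a vector space with a skew-symmetric bilinear form $\omega$.
Let $\N(V) = T(V)/[T(V),T(V)]$ be the space of cyclic words in $V$, and
write $|a|$ for the class of $a\in T(V)$. The formulas
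\begin{align*}
\big[\,|a_1\cdots a_k|,|b_1\cdots b_l|\,\big] & = \sum_{i,j}\omega(a_i,b_j)\,
|a_{i+1}\cdots a_{i-1}b_{j+1}\cdots b_{j-1}|, \\
\delta\,|a_1\cdots a_k| & = \sum_{i\neq j}\omega(a_i,a_j)\,
|a_{i+1}\cdots a_{j-1}|\otimes|a_{j+1}\cdots a_{i-1}| ,
\end{align*}
in which the indices are read cyclically, define an involutive Lie
bialgebra, the {\em necklace Lie bialgebra} (see \cite{BL,Gi} for the
bracket, and \cite{Sch,MW} for the cobracket).

\begin{thm} \label{thm:neck}
If $\omega\neq 0$, then the map
$\cE_{n,m}\to\Hom(\N(V)^{\otimes n},\N(V)^{\otimes m})$ is injective for
all $n,m\geq 1$.
\end{thm}

The closest earlier work is that of Merkulov and Willwacher \cite{MW}.
They introduced a prop of ribbon graphs, which acts on $\N(V)$. They
constructed a morphism to it from the prop of involutive Lie bialgebras,
such that the composite action is the necklace Lie bialgebra structure.
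(We use the version in which all operations have degree zero.) They speak
of a subprop in this connection, but we know of no proof that the morphism
is injective. Since the map of Theorem \ref{thm:neck} factors through it,
we obtain

\begin{cor}
The Merkulov--Willwacher morphism from the prop of involutive Lie
bialgebras to the prop of ribbon graphs is injective.
\end{cor}

\subsection{Universal operations of involutive Lie bialgebras}
\label{sect:univ}

Our starting point is an idea of Enriquez \cite{En}. He writes a universal
operation of Lie bialgebras with all cobrackets before all brackets, so
that it becomes a pair of multilinear Lie polynomials. He then studies it
by expanding these polynomials into associative words. We will realize the
coefficients of this expansion by means of curves.

Let $FL_{N,k}$ be the part of the $k$th tensor power of the free Lie
algebra on $z_1,\ldots,z_N$ which has degree one in each generator. If $\A$
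is a Lie bialgebra, an element $P$ of $FL_{N,m}$ defines a map
$P:\A^{\otimes N}\to\A^{\otimes m}$. Dually, an element $Q$ of $FL_{N,n}$
defines a map $\delta^Q:\A^{\otimes n}\to\A^{\otimes N}$. On Lie monomials,
it is given by $\delta^{z_j} = \id$ and
$\delta^{[Q_1,Q_2]} = (\delta^{Q_1}\otimes\delta^{Q_2})\circ\delta$, the
output attached to $z_j$ being put in the $j$th place.

We fix $n$ and $m$ from now on, and set
$$
F_N = (FL_{N,n}\otimes FL_{N,m})_{\SG_N}, \qquad
i:\bigoplus_N F_N\to\cE_{n,m}, \quad i(Q\otimes P) = P\circ\delta^Q .
$$
Let $s:FL_{N-1,k}\to FL_{N,k}$ be the substitution
$z_{N-1}\mapsto[z_{N-1},z_N]$. Let $I_N\subset F_N$ be the image of
$FL_{N-1,n}\otimes FL_{N-1,m}$ under $s\otimes s$ (so $I_1 = 0$). Our proof
also gives the involutive counterpart of \cite[Proposition 2.1]{En}.

\begin{prop} \label{prop:E}
The map $i$ induces an isomorphism $\bigoplus_N F_N/I_N\to\cE_{n,m}$.
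\end{prop}

\section{Proof of Theorem \ref{thm:GT}}

We first show that $I_N$ is cut out in $F_N$ by certain sums of
coefficients of words (Lemma \ref{lemma:sums}). We then identify each of
these sums with the contribution of a single chord diagram (Proposition
\ref{prop:diagram}). Finally, we draw curves in $\Sigma$ on which this
contribution can be read off (Proposition \ref{prop:curves}).

\subsection{Reduction to words}

\begin{lemma} \label{lemma:span}
The map $i$ is surjective and vanishes on each $I_N$.
\end{lemma}

{\em Proof.} The first statement is the normal ordering of \cite{En}; here
is a direct argument. View a composite operation as a directed graph.
Count the pairs formed by a bracket and a cobracket which are joined by a
directed path from the former to the latter. If there is such a pair, then
some bracket is immediately followed by a cobracket. The cocycle identity
rewrites this as a sum of four graphs, each having fewer such pairs. So we
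may assume that there is none, and then the operation has the form
$P\circ\delta^Q$.

The second statement follows from
$(sP)\circ\delta^{sQ} = P\circ(\id^{\otimes N-2}\otimes([,]\circ\delta))
\circ\delta^Q$.
\hfill\qed\medskip

An {\em arrangement} of length $k$ is a sequence of $k$ nonempty words in
$z_1,\ldots,z_N$, in which each generator occurs exactly once. We identify
it with a directed graph on $\{1,\ldots,N\}$, with an edge $u\to v$
whenever $z_v$ immediately follows $z_u$ in a word. This graph is a union
of $k$ numbered paths. Let $FA_{N,k}$ be the vector space with basis the
arrangements of length $k$. Expanding commutators gives an inclusion
$FL_{N,k}\subset FA_{N,k}$. As $\KK$ has characteristic zero, we get an
inclusion
$$
F_N\subset G_N := (FA_{N,n}\otimes FA_{N,m})_{\SG_N}.
$$
A basis of $G_N$ is given by the $\SG_N$-orbits of pairs $w = (T,T')$ of
arrangements of lengths $n$ and $m$. We write $c_w(\xi)$ for the
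coefficient of the orbit of $w$ in $\xi\in G_N$. Since $\SG_N$ acts freely
on arrangements, the pairs $w$ with a given $T$ lie in distinct orbits.

A {\em double edge} of $w$ is a pair $\{u,v\}$ of vertices which are
adjacent both in $T$ and in $T'$, regardless of directions. To {\em flip}
it is to exchange $z_u$ and $z_v$ in $T'$, leaving $T$ unchanged. Flips
generate an equivalence relation on the basis of $G_N$. We call its classes
{\em flip classes}.

\begin{lemma} \label{lemma:sums}
An element $\xi$ of $F_N$ belongs to $I_N$ if and only if
$\sum_{w\in K}c_w(\xi) = 0$ for each flip class $K$.
\end{lemma}

{\em Proof.} The substitution $s$ is also defined on $FA_{N-1,k}$. Let
$J_N\subset G_N$ be the image of $FA_{N-1,n}\otimes FA_{N-1,m}$ under
$s\otimes s$. The image of a pair of arrangements has four terms, which
coincide in pairs modulo the transposition of $N-1$ and $N$. It is equal to
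$2(w-w')$, where $w'$ is obtained from $w$ by flipping $\{N-1,N\}$. Up to
sign and renumbering, every flip arises in this way. So $J_N$ consists of
the elements whose coefficients have sum zero on each flip class.

It remains to show that $F_N\cap J_N\subset I_N$. For a Lie algebra $L$,
the symmetrization isomorphism $S(L)\to U(L)$ defines a projection
$U(L)\to L$, which commutes with morphisms of Lie algebras. Apply it to
each tensor factor. We obtain projections $FA_{N,k}\to FL_{N,k}$ which
commute with $\SG_N$ and with $s$. The resulting projection $G_N\to F_N$
maps $J_N$ into $I_N$.
\hfill\qed\medskip

\subsection{Description of the flip classes}

For $n = m = 1$, a pair $w$ is a permutation, and the flip classes were
determined by Stanley \cite{St}. We need a variant of his description.

A {\em matching} of $w$ is a set $M$ of pairwise disjoint double edges. We
denote by $w^M$ the result of flipping all the elements of $M$. We say that
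$w$ is {\em reduced} if it contains neither of the following configurations:

(a) a double edge $\{u,v\}$ and a third vertex $p$, which is adjacent to
$u$ in $T'$ and to $v$ in $T$;

(b) disjoint double edges $\{u,v\}$ and $\{p,q\}$, such that $p$ is
adjacent to $u$ in $T'$, and $q$ is adjacent to $v$ in $T$.

\begin{lemma} \label{lemma:classes}
Each flip class contains a reduced pair $w$. Its elements are then the
$w^M$, where $M$ runs over the matchings of $w$, and these are distinct.
\end{lemma}

{\em Proof.} Choose $w$ in the class with the largest number of double
edges.

Suppose that (a) occurs. Flipping $\{u,v\}$ creates the double edge
$\{v,p\}$. The edges of $T'$ which disappear are $\{u,p\}$ and possibly an
edge $\{v,r\}$ with $r\neq u$. The first is not in $T$, as $T$ has no
cycle. The second could be in $T$ only for $r = p$, and then $T'$ would
have a cycle. So the number of double edges increases, a contradiction.

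Suppose that (b) occurs. Flipping $\{u,v\}$ and $\{p,q\}$ creates the
double edge $\{v,q\}$. The edges of $T'$ which disappear are $\{u,p\}$ and
possibly one further edge at each of $v$ and $q$. The first is not in $T$,
as $T$ has no cycle. One of the others could be in $T$ only if it were
$\{v,q\}$, and then $T'$ would have a cycle. This is again a contradiction.
So $w$ is reduced.

Now let $w$ be reduced and $M$ be a matching. Let $u\mapsto\bar u$ be the
involution which exchanges the two vertices of each element of $M$. The
edges of the second arrangement of $w^M$ are the $\{\bar u,\bar p\}$, for
$\{u,p\}$ an edge of $T'$. Such an edge is unchanged if $\{u,p\}$ belongs
to $M$ or meets no element of $M$. Otherwise it is not an edge of $T$: this
would give (a) if one of $u,p$ is moved, and (b) if both are. So the double
edges of $w^M$ are the elements of $M$, and the double edges of $w$ which
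meet no element of $M$. Flipping one of them removes it from $M$ or adds it
to $M$. Hence the $w^M$ form a flip class. They are distinct because $\SG_N$
acts freely on arrangements.
\hfill\qed\medskip

\subsection{Chord diagrams}

Consider $n$ numbered oriented circles. A {\em chord} is an ordered pair
$c = (c^+,c^-)$ of points on these circles; all the ends of chords are
assumed distinct. {\em Surgery} along $c$ joins the arc arriving at $c^+$
to the arc leaving $c^-$, and the arc arriving at $c^-$ to the arc leaving
$c^+$. It splits a circle if both ends lie on that circle, and merges two
circles otherwise. Two chords on the same circle {\em cross} if their ends
alternate.

A {\em chord diagram of degree $N$} is a system $\Gamma$ of $2N-n-m$
chords, such that surgery along all of them gives $m$ circles, together
with a numbering of these $m$ circles.

A {\em splitting set} of $\Gamma$ is a set $A$ of $N-n$ chords, such that
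surgery along $A$ gives $N$ circles. Each of these surgeries must then split
a circle, in whatever order they are performed. So a set of $N-n$ chords is
a splitting set if and only if each of its chords has both ends on the same
circle, and no two of them cross. The remaining $N-m$ surgeries must all
merge circles.

A splitting set $A$ defines two directed forests $T_A$ and $T'_A$, whose
vertices are the $N$ intermediate circles. A chord $c\in A$ gives an edge
of $T_A$, from the circle containing the arc which leaves $c^+$ to the
circle containing the arc which leaves $c^-$. A chord $c\notin A$ gives an
edge of $T'_A$, from the circle containing $c^+$ to the circle containing
$c^-$. The components of $T_A$ are numbered by the $n$ initial circles, and
those of $T'_A$ by the $m$ final circles.

We will use the standard pairing between directed trees and Lie monomials
(see, e.g., \cite{SW}). Let $T$ be a directed tree on a set $S$ of indices,
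and $Q$ be a multilinear Lie monomial in the $z_j$, $j\in S$. If $S$ has
one element, set $\langle T,Q\rangle = 1$. Otherwise $Q = [Q_1,Q_2]$, where
$Q_1$ and $Q_2$ involve complementary sets $S_1$ and $S_2$. If exactly one
edge of $T$ joins $S_1$ and $S_2$, removing it leaves two trees $T_1,T_2$,
and we set
\begin{equation} \label{def:pairing}
\langle T,Q\rangle = \pm\langle T_1,Q_1\rangle\langle T_2,Q_2\rangle ,
\end{equation}
with the sign $+$ if this edge goes from $S_1$ to $S_2$. In all other cases
$\langle T,Q\rangle = 0$. A forest with numbered components is paired with
a tensor product of monomials by taking the product over the components;
the result is zero if the sets of indices do not correspond.

Two properties follow at once by induction. Reversing an edge changes the
sign of the pairing. If $T$ is an arrangement, then $\langle T,Q\rangle$ is
the coefficient of $T$ in the expansion of $Q$.

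For tensor products of monomials $Q\in FL_{N,n}$ and $P\in FL_{N,m}$, set
$$
\langle\Gamma,Q\otimes P\rangle = \sum_{A}\sum_{\ell}
\langle T_A,Q\rangle\langle T'_A,P\rangle .
$$
Here $A$ runs over the splitting sets of $\Gamma$, and $\ell$ over the $N!$
numberings of the intermediate circles. For $\xi\in F_N$, we define
$\langle\Gamma,\xi\rangle$ by linearity, having fixed an expression of
$\xi$ in terms of monomials. (The result does not depend on this
expression, but we will not need this fact.)

Let $\gamma_1,\ldots,\gamma_n$ be closed curves in general position in
$\Sigma$. A double point $c$ gives a chord on the parametrizing circles,
with $c^+$ on the first branch, and smoothing corresponds to surgery. Let
$C$ be a set of $2N-n-m$ double points whose smoothing gives $m$ curves,
and $\nu$ be a numbering of these curves. We denote by $\Gamma_{C,\nu}$ the
corresponding chord diagram, and by
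$\gamma_{C,\nu}\in\G(\Sigma)^{\otimes m}$ the tensor product of the $m$
curves.

\begin{lemma} \label{lemma:state}
For $\xi\in F_N$, we have
\begin{equation} \label{state:sum}
i(\xi)(\gamma_1\otimes\cdots\otimes\gamma_n)
= \sum_{C,\nu}\langle\Gamma_{C,\nu},\xi\rangle\,\gamma_{C,\nu}.
\end{equation}
\end{lemma}

{\em Proof.} After a smoothing, the curves are still in general position,
and their double points are the remaining ones. So we may apply
(\ref{def:GT}) repeatedly to the same picture.

Let $Q$ be a Lie monomial of degree $k$ and $\gamma$ be a curve. We claim
that $\delta^Q(\gamma)$ is the sum, over all sets $A$ of $k-1$ double points
which split $\gamma$ into $k$ curves and over all numberings of these
curves, of their tensor product multiplied by $\langle T_A,Q\rangle$.
Indeed, if $Q = [Q_1,Q_2]$, the first cobracket must smooth an element of
$A$ whose removal from $T_A$ separates $S_1$ from $S_2$. There is such an
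element if and only if exactly one edge joins $S_1$ and $S_2$. It is then
unique, and (\ref{def:GT}) gives it the sign which appears in
(\ref{def:pairing}). The claim follows by induction.

In the same way, a Lie monomial $P$ of degree $k$, evaluated on $k$ curves,
is the sum over all sets of $k-1$ double points which join these curves in
a tree $T'$, of the smoothed curve multiplied by $\langle T',P\rangle$.
Here the last bracket smooths the edge which joins $S_1$ and $S_2$.
Composing the two formulas and grouping the terms according to the set $C$
of all smoothed points, we get (\ref{state:sum}).
\hfill\qed\medskip

\subsection{The chord diagram of a flip class}

\begin{prop} \label{prop:diagram}
For each flip class $K$, there is a chord diagram $\Gamma$ of degree $N$
such that $\langle\Gamma,\xi\rangle = \sum_{w\in K}c_w(\xi)$ for all
$\xi\in F_N$.
\end{prop}

{\em Proof.} Choose a reduced pair $w = (T,T')$ in $K$.

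For each word of $T$, of length $k$ say, take as a circle the boundary of
the rectangle $[0,k]\times[0,1]$, oriented counterclockwise. Draw the $k-1$
{\em vertical} chords with integer abscissae, each with its end $c^+$ on
the top side. They divide the rectangle into $k$ {\em cells}. We name the
cells from left to right by the letters of the word. So the cells of all
the rectangles are the vertices of $T$ and $T'$.

For each edge $u\to v$ of $T'$, draw a chord with $c^+$ in the cell $u$ and
$c^-$ in the cell $v$. We identify this chord with the edge. Each cell
receives at most two such ends. We put them on the top side in the cells of
odd rank, and on the bottom side in the cells of even rank. When a cell
receives two ends, we order them by the following rules.

(R1) If one of the two chords is a double edge, it leads to a neighbouring
cell. If this is the right neighbour, its end is put to the left of the
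other end. If it is the left neighbour, its end is put to the right. These
requirements agree when both chords are double edges.

(R2) If neither chord is a double edge and both lie on one circle, we
choose the order for which they cross. This can be done in each cell
independently, since exchanging the two ends changes whether these two
chords cross, and affects no other crossing.

In the remaining cases the order is arbitrary. The vertical chords form a
splitting set, whose forests are $T$ and $T'$. We number the final circles
by the components of $T'$. This defines $\Gamma$.

Let $b$ be a double edge between a cell $u$ and its right neighbour $v$. It
has one end on the top side and one on the bottom side, so it cuts the
rectangle into a left part and a right part. The position of the other ends
of edges of $T'$ is as follows:
\begin{equation} \label{sides}
\begin{array}{l}
\text{the ends in the cells to the left of $u$ lie in the left part;}\\
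\text{the ends in the cells to the right of $v$ lie in the right part;}\\
\text{the other end in $u$, if any, lies in the right part;}\\
\text{the other end in $v$, if any, lies in the left part.}
\end{array}
\end{equation}
The last two statements are (R1). The only vertical chord which crosses $b$
is the one between $u$ and $v$, which we denote by $a(b)$.

For a matching $M$ of $w$, let $A_M$ be obtained from the set of vertical
chords by replacing $a(b)$ by $b$, for each $b\in M$.

\begin{lemma} \label{lemma:split}
The splitting sets of $\Gamma$ are exactly the sets $A_M$.
\end{lemma}

{\em Proof of Lemma.} No two chords of $A_M$ cross, so $A_M$ is a splitting
set.

Conversely, let $A$ be a splitting set, and $B$ be the set of its
nonvertical chords. Each element of $B$ joins two cells of one rectangle,
and crosses all the vertical chords between them. Let $Y$ be the set of
vertical chords crossed by some element of $B$. Then $A$ is disjoint from
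$Y$. As the cardinality of $A$ is the total number of vertical chords, we
get $|Y|\leq|B|$.

On the other hand, $B$ is a subforest of $T'$, $Y$ is a subforest of $T$,
and the two vertices of any edge of $B$ are connected in $Y$. Hence
$|B|\leq|Y|$. So equality holds, and $B$ and $Y$ define the same partition
of the vertices into components. It follows that each component of $B$ is a
path whose vertices form an interval $S$ of consecutive cells, and that $A$
contains all the vertical chords outside $Y$. It remains to show that
$|S|\leq 2$.

Assume that $|S|\geq 3$, and denote the cells of the rectangle by their
ranks. Let $u$ be an inner vertex of the path. The two chords at $u$ do not
cross, so by (R2) one of them is a double edge $b$. The argument being
symmetric under the exchange of left and right, we may assume that
$b = \{u,u+1\}$. No chord of $B$ crosses $b$. By (\ref{sides}), if we follow
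the path from $u$ away from $u+1$, we therefore meet only cells $>u+1$. If
we follow it from $u+1$ away from $u$, we meet only cells $<u$. Thus

\smallskip
$(*)$ the cells of $S$ beyond $u+1$ are exactly those met after $u$, when
the path is followed away from $u+1$.
\smallskip

Let $p$ be the first of these cells. Then $p\geq u+2$, so $u+2\in S$. If
$p = u+2$, we have configuration (a). So $p>u+2$. By $(*)$, the cell $u+2$
is met after $p$, and hence $p$ is also an inner vertex.

We can therefore apply the same reasoning to $p$. One of the chords at $p$
is a double edge. It is not $\{u,p\}$. It is not $\{p,p+1\}$ either, since
$(*)$ would then give $u>p+1$. So it is $\{p-1,p\}$. By the mirror image of
$(*)$, the cells of $S$ to the left of $p-1$ are exactly those met after
$p$ when the path is followed away from $p-1$. These are $u$, $u+1$, and
possibly cells $<u$. As $u+2$ is not among them, we must have $p-1 = u+2$.
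Then $\{u,u+1\}$ and $\{p,p-1\}$ form configuration (b). This contradicts
the fact that $w$ is reduced.
\hfill\qed\medskip

{\em End of proof of Proposition.} The chords of $A_M$ cut each rectangle
into pieces, which we name from left to right as we did the cells. Let
$b\in M$ join the cell $u$ to its right neighbour $v$. By (\ref{sides}),
the other end in the cell $u$ lies in the piece $v$, and the other end in
the cell $v$ lies in the piece $u$. The chords $b$ and $a(b)$ both join the
pieces $u$ and $v$. So $(T_{A_M},T'_{A_M})$ is equal to $w^M$, except
possibly for the directions of the edges $b$ and $a(b)$, for $b\in M$. The
numberings of the components agree, since $u$ and $v$ belong to the same
component of $T$ and of $T'$.

Let us compare the directions. Set $\epsilon = 1$ if the cell $u$ uses the
top side, and $\epsilon = -1$ otherwise. Set $\eta = 1$ if $T'$ contains
$u\to v$, and $\eta = -1$ if it contains $v\to u$.

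The end $b^+$ is on the top side if and only if $\epsilon\eta = 1$. So the
edge $b$ of $T_{A_M}$ has the direction $u\to v$ of $T$ if and only if
$\epsilon\eta = 1$.

The top end of $a(b)$ lies in the piece $v$ if and only if $\epsilon = 1$.
So the edge $a(b)$ of $T'_{A_M}$ is $v\to u$ if and only if $\epsilon = 1$.
The corresponding edge of the second arrangement of $w^M$ is $v\to u$ if
and only if $\eta = 1$. These directions agree if and only if
$\epsilon\eta = 1$.

Thus the two edges are either both reversed or both unchanged, and no sign
appears. After summing over the numberings $\ell$, the contribution of
$A_M$ to $\langle\Gamma,\xi\rangle$ is $c_{w^M}(\xi)$. The Proposition now
follows from Lemmas \ref{lemma:classes} and \ref{lemma:split}.
\hfill\qed\medskip

\subsection{Curves in a pair of pants}

\begin{prop} \label{prop:curves}
Assume that $\pi_1(\Sigma)$ is nonabelian, and let $\Gamma$ be a chord
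diagram of degree $N$. There are closed curves $\gamma_1,\ldots,\gamma_n$
and noncontractible classes $\kappa_1,\ldots,\kappa_m$ with the following
property. For any $\xi = \sum_{N'\leq N}\xi_{N'}$, where
$\xi_{N'}\in F_{N'}$, the coefficient of
$\kappa_1\otimes\cdots\otimes\kappa_m$ in
$i(\xi)(\gamma_1\otimes\cdots\otimes\gamma_n)$ is
$\langle\Gamma,\xi_N\rangle$.
\end{prop}

{\em Proof.} The surface $\Sigma$ contains a $\pi_1$-injective pair of
pants $\Pi$. We use the following model of $\Pi$, familiar from the Lorenz
template \cite{BW}. Take a square in the plane. Attach a band $x$ which
goes from the left part of the bottom side, around the left of the square,
to the left part of the top side. Attach a band $y$ symmetrically on the
right. Then $\pi_1(\Pi)$ is free on $x$ and $y$, and the boundary components
represent $x$, $y$ and $xy^{-1}$, up to inversion.

A family of cyclic words in the letters $x,y$ (without inverses) is drawn
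as follows. The occurrences of each letter are disjoint strands in the
corresponding band. The end of each strand, on the top side of the square,
is joined by a straight {\em segment} to the beginning of its successor, on
the bottom side. We choose the endpoints generically. All double points are
intersections of two segments, and two segments meet at most once. A segment
leading from $x$ to $y$ always meets a segment leading from $y$ to $x$. We
choose the identification of $\Pi$ with the model so that the former is the
first branch.

If we smooth some double points, the curves still cross the square
downwards. They are therefore given by nonempty cyclic words formed from the
same occurrences of letters. An occurrence can get a new successor only if
the segment which leaves it contains a smoothed point.

Let $e = 2N-n-m$ be the number of chords of $\Gamma$. Their ends cut the
circles into $2e$ arcs. We count a circle without any chord end as one more
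arc. Number the arcs by $k = 1,2,\ldots$, and attach to the $k$th arc the
word
$$
W_k = \alpha_k\,\mu_{2k+2}\,\mu_{2k+3}\,\beta_k,
\qquad\text{where}\quad \mu_j = xy^jx .
$$
Here $\alpha_k$ and $\beta_k$ are letters, chosen as follows. At each end
$c^+$, the arriving word ends with $x$ and the leaving word begins with
$y$. At each end $c^-$, the arriving word ends with $y$ and the leaving
word begins with $x$. On a circle without chord ends,
$\alpha_k = \beta_k = x$.

Reading the words $W_k$ along the $n$ circles, we obtain $n$ cyclic words,
which we call the {\em input}. Let $\gamma_1,\ldots,\gamma_n$ be the
corresponding curves. Each of the {\em markers} $\mu_j$ which we have used
occurs exactly once in the input. For each chord $c$, the segments at $c^+$
and $c^-$ meet at a double point, and the first branch is the one at $c^+$.
Let $C_0$ be the set of these $e$ double points. Smoothing $C_0$ gives $m$
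cyclic words, numbered as the final circles of $\Gamma$, which we call the
{\em output}. Let $\nu_0$ be this numbering, and
$\kappa_1,\ldots,\kappa_m$ be the classes of these words. We have
$\Gamma_{C_0,\nu_0} = \Gamma$.

The output has $2e$ {\em junctions}, at which a word $W_k$ is followed by a
word $W_l$. At each junction,
\begin{equation} \label{junction}
\begin{array}{l}
\text{the letter which follows $W_k$ in the input is not $\alpha_l$,}\\
\text{the letter which precedes $W_l$ in the input is not $\beta_k$.}
\end{array}
\end{equation}

By Lemma \ref{lemma:state}, it is enough to prove the following statement:
if $|C|\leq e$ and $\gamma_{C,\nu} = \kappa_1\otimes\cdots\otimes\kappa_m$,
then $(C,\nu) = (C_0,\nu_0)$.

Each word of the output contains both letters, so it is not peripheral in
$\Pi$. A curve in $\Pi$ which is homotopic to it in $\Sigma$ is therefore
homotopic to it in $\Pi$. (In the Bass--Serre tree of the decomposition of
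$\Sigma$ along $\partial\Pi$, a nonperipheral element of $\pi_1(\Pi)$ fixes
only one vertex.) So the cyclic words obtained by smoothing $C$ are those of
the output. Say that there is a {\em break} after a letter of these words if
its successor is not the same occurrence as in the input. There are at most
$2|C|\leq 2e$ breaks, and any subword without a break is a subword of the
input.

Around each junction, consider the {\em window}
$\mu_{2k+3}\,\beta_k\,\alpha_l\,\mu_{2l+2}$. These $2e$ windows are
disjoint. None of them is a subword of the input, by (\ref{junction}) and
the uniqueness of the markers. Hence $|C| = e$, there is exactly one break
inside each window, and there is no other break.

The break in a window leaves at least one of its two markers intact. If the
first marker is intact, it is the occurrence which lies in $W_k$, and
(\ref{junction}) shows that the break is at the junction or before it. The
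second marker is then intact too. Likewise, if the second marker is intact,
the break is at the junction or after it, and the first marker is intact
too. So in all cases the break is at the junction.

It follows that the subwords between consecutive breaks are the $W_k$, made
of the same occurrences as in the input. So $C$ changes the successors in
exactly the same way as $C_0$. Each of the $2e$ segments at the chord ends
must contain a point of $C$, and as $|C| = e$ it contains exactly one. Thus
$C$ exchanges the successors of these segments in pairs, and these pairs are
the chords of $\Gamma$. Since two segments meet at most once, $C = C_0$.
Finally, $\nu = \nu_0$ because the $m$ words of the output are distinct.
\hfill\qed\medskip

\subsection{End of the proof} \label{sect:end}

Let $\theta$ be a nonzero element of $\cE_{n,m}$. By Lemma
\ref{lemma:span}, we can write $\theta = i(\xi)$, where
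$\xi = \sum_{N'\leq N}\xi_{N'}$ and $\xi_N\notin I_N$. By Lemma
\ref{lemma:sums}, there is a flip class $K$ such that
$\sum_{w\in K}c_w(\xi_N)\neq 0$. Proposition \ref{prop:diagram} gives a
chord diagram $\Gamma$ with $\langle\Gamma,\xi_N\rangle\neq 0$. Proposition
\ref{prop:curves} then gives curves such that
$\theta(\gamma_1\otimes\cdots\otimes\gamma_n)\neq 0$. This proves Theorem
\ref{thm:GT}.
\hfill\qed\medskip

\begin{remark}
The proof is effective. Lemma \ref{lemma:sums} decides whether a given
identity holds. If it fails, we obtain explicit curves on which it fails.
For an operation with $n$ inputs and at most $e$ brackets and cobrackets,
their total word length is $O((e+n)^2)$.
\end{remark}

\begin{remark}
The flip relation is the counterpart, for pairs of words, of the relation
XII on arrow diagrams introduced in \cite{BHLR}. For $n = m = 1$ and $N=3$,
the two flip classes are $\{123,213,132\}$ and $\{321,231,312\}$. The
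diagram of the first class has two vertical chords and two crossing slanted
chords. Its three splitting sets give the three permutations.
\end{remark}

\section{Proofs of Theorem \ref{thm:neck} and Proposition \ref{prop:E}}

\subsection{Proof of Theorem \ref{thm:neck}}

Choose $x,y\in V$ with $\omega(x,y) = 1$. The cyclic words in $x$ and $y$
are linearly independent, and they span a Lie subbialgebra of $\N(V)$.

Given $n$ such words, call {\em chord} a pair formed by an occurrence $c^+$
of $x$ and an occurrence $c^-$ of $y$. The bracket and the cobracket are
given by (\ref{def:GT}), where double points are replaced by chords, and
smoothing is replaced by surgery together with the deletion of the two
letters. So the proof of Lemma \ref{lemma:state} applies. Formula
(\ref{state:sum}) holds, with $C$ running over the sets of $2N-n-m$
disjoint chords whose surgery gives $m$ words. By Section \ref{sect:end},
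it is enough to prove the analogue of Proposition \ref{prop:curves}.

Let $\Gamma$ be a chord diagram with $e$ chords. We attach to its arcs the
words $W_k = \alpha_k\mu_{2k+2}\mu_{2k+3}\beta_k$, with the following
changes. We insert an additional letter $x$ at each end $c^+$, and an
additional letter $y$ at each end $c^-$. We take the two letters $\beta_k$,
$\alpha_{k'}$ on either side of an inserted letter to be equal to it. This
defines the input. The new runs of $y$ have length $3$, while the markers
have runs of length at least $4$. So each marker still occurs exactly once.
Let $C_0$ be the set of chords formed by the inserted letters, and let the
output be the result of surgery along $C_0$. Property (\ref{junction})
holds, since at a junction one of the letters $\beta_k,\alpha_l$ is $x$ and
the other is $y$.

Let $C$ be a set of at most $e$ disjoint chords which gives the same output.
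A break occurs only after a surviving letter whose successor in the input
has been deleted. So there are at most $2|C|$ breaks. The argument with the
windows shows as before that $|C| = e$, and that the breaks are exactly the
junctions. Hence the surviving letters are those of the words $W_k$, and the
deleted letters are the inserted ones. The order in which the $W_k$ follow
each other in the output determines how the deleted letters are paired. So
$C = C_0$. The numbering is again unique, and the coefficient of the output
is $\langle\Gamma,\xi_N\rangle$.
\hfill\qed

\subsection{Proof of Proposition \ref{prop:E}}

By Lemma \ref{lemma:span}, the map $\bigoplus_N F_N/I_N\to\cE_{n,m}$ is well
defined and surjective. A nonzero element of its source is represented by
some $\xi = \sum_{N'\leq N}\xi_{N'}$ with $\xi_N\notin I_N$. We saw in
Section \ref{sect:end} that $i(\xi)$ then acts nontrivially on the
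Goldman--Turaev Lie bialgebra of a pair of pants. So $i(\xi)\neq 0$.
\hfill\qed

\end{document}
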